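\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ric}{\mathrm{Ric}_o}

\begin{document}

\title[Separable asymptotics for the PME on manifolds]{The porous medium equation on Riemannian manifolds: necessary and sufficient conditions for separable asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Muratori and V\'azquez proved that, on Cartan-Hadamard manifolds with superquadratic negative curvature, nonnegative solutions of the Porous Medium Equation behave like $t^{-1/(m-1)}v(x)$ for large times. We drop all geometric hypotheses and determine exactly for which manifolds and which bounded nonnegative data this holds locally, uniformly, or in relative error. The profile $v$ is bounded from both sides in terms of the linear heat flow, with sharp constants. These bounds come from two-sided estimates valid at all times, which also give the optimal decay for bounded data when no profile exists.

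On Cartan-Hadamard manifolds we obtain the optimal condition on the radial Ricci curvature, and we show that the existence of $v$ may depend on $m$. The sign condition on the datum can be relaxed, but not removed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behaviour of the porous medium equation (PME)
\begin{equation}\label{pme}
\begin{cases}
u_t=\Delta u^m & \text{in } M\times\mathbb R^+,\\
u(\cdot,0)=u_0 & \text{in } M.
\end{cases}
\end{equation}
Here $m>1$, $u_0\in L^\infty(M)$, and $M$ is any connected, noncompact Riemannian manifold without boundary, of dimension $n\ge2$. Except in Theorem \ref{thm:sign}, the datum is nonnegative and $u$ is the minimal solution.

For the Dirichlet problem in a bounded Euclidean domain, $t^{1/(m-1)}u$ converges to the positive solution of
\begin{equation}\label{ell}
-\Delta v^m=\frac1{m-1}\,v ,
\end{equation}
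see \cite{AP,V04}. The same happens in $\mathbb R^n$ in the presence of a rapidly decaying density \cite{KRV}. Grillo, Muratori and V\'azquez \cite[Theorems 2.2 and 2.4]{GMV} found this behaviour on Cartan-Hadamard manifolds whose radial sectional curvatures satisfy
\begin{equation}\label{gmv}
\mathrm K_\omega\le -Q\,r^{2\mu}\quad\text{outside a ball},\qquad Q>0,\quad\mu>1,
\end{equation}
where $r$ is the distance from a pole $o$. They proved that \eqref{ell} then has a minimal positive solution $v$, that $v$ vanishes at infinity, and that for all $u_0\not\equiv0$
\begin{equation}\label{conv}
\lim_{t\to+\infty}\big\|t^{\frac1{m-1}}u(\cdot,t)-v\big\|_{L^\infty(M)}=0 .
\end{equation}

\medskip

\noindent{\bf The problem on general manifolds and main results.} Our aim is to replace \eqref{gmv} by conditions that are necessary as well as sufficient. Let $P_t$ be the minimal heat semigroup and $G$ the Green operator. Set $S=P_t1$, $E=G1$ and $p=m/(m-1)$. Thus $S$ is the survival probability of Brownian motion and $E$ is its mean lifetime.

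\noindent$\bullet$ On every manifold,
\begin{equation}\label{intro}
\Big(p\int_0^\infty t^{p-1}S(x,t)\,dt\Big)^{1/p}\le m\,v(x)^{m-1}\le\int_0^\infty S(x,t)^{1/p}\,dt ,
\end{equation}
and both constants are sharp. Hence $v$ exists if $S$ decays like $t^{-\gamma}$ with $\gamma>p$, and does not exist if $\gamma<p$. Theorem \ref{thm:ell} also contains an exact existence criterion.

\noindent$\bullet$ The convergence \eqref{conv} holds \emph{if and only if} $E$ is bounded and $Gu_0$ is bounded away from zero on each set $\{E\ge\varepsilon\}$. It holds in relative error \emph{if and only if} $Gu_0\ge c\,v^m$ for some $c>0$, and then the rate is $1/t$. See Theorem \ref{thm:conv}, which bounds the error from both sides.

\noindent$\bullet$ Behind \eqref{intro} is an estimate valid at all times (Theorem \ref{thm:point}). It determines the solution with datum $1$, which controls all bounded data, up to factors that depend only on $m$. In particular, the optimal pointwise decay exponent is $\min\{\gamma/m,\,1/(m-1)\}$.

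\noindent$\bullet$ On Cartan-Hadamard manifolds, \eqref{conv} holds for all data if and only if $E$ vanishes at infinity. For this it suffices that the radial Ricci curvature be at most $-k(r)$, with $k$ nondecreasing and $\int^\infty k^{-1/2}\,dr<\infty$. This condition is optimal (Theorem \ref{thm:curv}).

\noindent$\bullet$ When $E$ vanishes at infinity, the assumption $u_0\ge0$ can be weakened to $Gu_0\ge0$. For general bounded data the rescaled solution may oscillate forever, even under \eqref{gmv} (Theorem \ref{thm:sign}).

\medskip

\noindent{\bf Weighted equations and counterexamples.} One might expect $v$ to exist on all stochastically incomplete manifolds, or whenever $E$ is finite, or at least that the decay of $S$ always decides the matter. In Section \ref{sec:ex} we disprove all three statements by means of Cartan-Hadamard surfaces. In particular, the gap in \eqref{intro} cannot be closed in terms of the order of decay of $S$.

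\medskip

\noindent{\bf Related work.} The criterion for \emph{bounded} solutions of \eqref{ell} is due to Brezis and Kamin \cite{BK} in the weighted Euclidean case. Absolute bounds are deduced from the integrability of the Green function in \cite{BE}. Grigor'yan and Verbitsky \cite{GV} proved that $mv^{m-1}\ge E$ on any manifold, which \eqref{intro} strengthens, and they also obtained lower bounds involving a general superharmonic function. Our exact existence criterion is a form of the weighted norm inequalities of Quinn and Verbitsky \cite{QV}, where a gap between Lebesgue and Lorentz norms also occurs. Verbitsky \cite{Ve} gave two-sided elliptic estimates for quasi-metric and quasi-metrically modifiable kernels.

The use of the potential $Gu$ goes back to Pierre \cite{Pi}, and Bonforte and V\'azquez \cite{BV} combined it with time monotonicity. Qualitative links between nonlinear diffusion and stochastic completeness are established in \cite{GIMP}. For fast diffusion in $\mathbb R^n$, the data that converge in relative error are characterized in \cite{BS}. To our knowledge, \eqref{intro} and the parabolic characterizations and estimates above are new.

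\section{Preliminaries and statements of the results}

Throughout,
\[
\alpha=\frac1{m-1},\qquad p=\frac m{m-1}=1+\alpha=m\alpha,\qquad q=\frac1m=1-\frac1p=\frac\alpha p .
\]
For real $u$, the power $u^m$ means $|u|^{m-1}u$. Fix a point $o\in M$ and an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by smooth, connected, precompact domains. Let $P^j_t$ and $G_j=\int_0^\infty P_t^j\,dt$ be the Dirichlet heat semigroup and Green operator of $\Omega_j$. On nonnegative functions they increase to $P_t$ and $G$, and we allow the value $+\infty$. We have $P^j_th\le h$ for positive superharmonic $h$. Moreover $S(x,t)=\mathbb P_x(\zeta>t)$, where $\zeta$ is the lifetime of the diffusion generated by $\Delta$. We refer to \cite{Gr99,Gr09} for these facts.

For $0<L\le\infty$ define
\begin{gather*}
\cA(x,L)=\Big(p\int_0^Ls^{p-1}S(x,s)\,ds\Big)^{1/p},\qquad
\cB(x,L)=\int_0^LS(x,s)^{1/p}\,ds,\\
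\cK(x,L)=\sup_h\ \frac1{h(x)^{q}}\int_0^LP_s(h^q)(x)\,ds ,
\end{gather*}
where $h$ ranges over the smooth positive superharmonic functions on $M$. Note that $\cA(x,L)$ is the $L^p(\mathbb P_x)$ norm of $\min\{\zeta,L\}$. Finally, let
\[
\gamma=\liminf_{t\to+\infty}\frac{-\log S(o,t)}{\log t}\in[0,+\infty].
\]

Let $u_j$ be the weak solution of the PME in $\Omega_j$ with datum $u_0$ and zero boundary values. We use the following standard facts \cite{V07}.

\noindent$\bullet$ Comparison holds between solutions, and with classical sub- and supersolutions. The solution with datum $\lambda^\alpha u_0$ is $\lambda^\alpha u_j(x,\lambda t)$. Hence, if $u_0\ge0$, then $t^\alpha u_j$ is nondecreasing in $t$ (B\'enilan and Crandall \cite{BC}), and $u_j$ increases with $j$ to the minimal solution $u$.

\noindent$\bullet$ Uniformly bounded weak solutions, of either sign, are locally equicontinuous for $t>0$ \cite{DB}. They are smooth where they are positive.

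\noindent$\bullet$ The potential $\Phi_j(t)=G_ju_j(t)$ satisfies
\begin{equation}\label{dual}
\Phi_j(t)=G_ju_0-\int_0^tu_j^m\,ds .
\end{equation}

Finally, \eqref{ell} has a unique positive solution $v_j$ in $\Omega_j$ with zero boundary values \cite{BO}. The sequence $v_j$ increases (Lemma \ref{lem:v}), and we set $v=\lim_jv_j\in(0,+\infty]$.

\subsection{Statements of the main results}

We begin with the elliptic problem.

\begin{thm}\label{thm:ell}
(i) Either $v\equiv+\infty$ and \eqref{ell} has no positive solution on $M$, or $v$ is its minimal positive solution. In both cases, for all $x\in M$,
\begin{gather}
\cA(x,\infty)\le m\,v(x)^{m-1}\le\cB(x,\infty),\label{AB}\\
\cK(x,\infty)\le m\,v(x)^{m-1}\le p\,\cK(x,\infty).\label{KK}
\end{gather}
Thus a positive solution exists if and only if $\cK(o,\infty)<\infty$. It exists if $\gamma>p$, and it does not if $\gamma<p$.

\noindent(ii) The function $v$ is bounded if and only if $E$ is. In that case
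\begin{equation}\label{vE}
E\le m\,v^{m-1},\qquad v^m\le\alpha\|v\|_\infty E,\qquad\|v\|_\infty^{m-1}\le\alpha\|E\|_\infty .
\end{equation}
In particular, $v$ vanishes at infinity if and only if $E$ does.
\end{thm}

\begin{oss}
Both constants in \eqref{AB} are sharp. On a model manifold with equality in \eqref{gmv}, \cite[Theorem 2.2]{GMV} says that $mv^{m-1}/E\to1$ at infinity, for every $m>1$. Since $E\le\cA(\cdot,\infty)$, the lower bound is an asymptotic equality. Varying $m$, we see that all moments of $\zeta/E$ tend to $1$. Hence $\zeta/E\to1$ in probability, and $\cB(\cdot,\infty)/E\to1$ by dominated convergence.
\end{oss}

The next theorem is our main result.

\begin{thm}\label{thm:conv}
Let $0\le u_0\in L^\infty(M)$, $u_0\not\equiv0$, and let $u$ be the minimal solution of \eqref{pme}.

\noindent(i) As $t\to+\infty$, $t^\alpha u$ increases to $v$ locally uniformly, whether $v$ is finite or not. In particular, $\sup_{t>0}t^\alpha\|u(t)\|_\infty<\infty$ if and only if $E$ is bounded.

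\noindent(ii) The uniform convergence \eqref{conv} holds if and only if
\begin{equation}\label{iff}
E\in L^\infty(M)\qquad\text{and}\qquad\inf_{\{E\ge\varepsilon\}}Gu_0>0\quad\text{for every }\varepsilon>0 .
\end{equation}
In particular, it holds for all data if $E$ vanishes at infinity.

\noindent(iii) Suppose that $E$ is bounded, and set $\delta(t)=\sup_M\big[v^{m-1}-(\alpha t^\alpha Gu_0)^{1/p}\big]_+$. Then, for all $t,T>0$ and a constant $C_m$ depending only on $m$,
\begin{equation}\label{rate}
\delta(t)\le\big\|v^{m-1}-t\,u(t)^{m-1}\big\|_\infty\le C_m\Big(\delta(T)+\|v\|_\infty^{m-1}\,\frac Tt\Big).
\end{equation}

\noindent(iv) We have $\|t^\alpha u(t)/v-1\|_\infty\to0$ if and only if $E$ is bounded and $Gu_0\ge c\,v^m$ for some $c>0$. The relative error is then $O(1/t)$.
\end{thm}

The rate in (iv) is attained by $u_0=v$, for which $u=v\,(t+1)^{-\alpha}$.

Let $\bar u$ be the minimal solution with datum $1$. If $0\le u_0\le N$, then $u(x,t)\le N\bar u(x,N^{m-1}t)$, with equality for constant data. So $\bar u$ gives the best possible pointwise bound for bounded data.

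\begin{thm}[Upper and Lower Estimates]\label{thm:point}
For all $x\in M$ and $t,L\in(0,\infty)$,
\begin{gather}
\frac{\cK(x,L)}{mt+L}\le\bar u(x,t)^{m-1}\le\Big(\frac1L+\frac\alpha t\Big)\cK(x,L),\label{pK}\\
\frac{\cA(x,L)}{mt+L}\le\bar u(x,t)^{m-1}\le S(x,L)^{1/p}+\frac{\cB(x,L)}{mt}.\label{pAB}
\end{gather}
In particular, $(m+1)^{-1}\cK(x,t)\le t\,\bar u(x,t)^{m-1}\le p\,\cK(x,t)$, and
\begin{equation}\label{expo}
\liminf_{t\to+\infty}\frac{-\log\bar u(o,t)}{\log t}=\min\Big\{\frac\gamma m,\frac1{m-1}\Big\}.
\end{equation}
\end{thm}

H\"older's inequality gives $\cB(x,t)\le1+(\log t)^{q}\cA(x,t)$ for $t\ge1$. Hence, for $L=t$ large, the explicit bounds \eqref{pAB} differ at most by a logarithmic factor.

We now turn to curvature. We write $\Ric$ for the Ricci curvature in the radial direction. Given a continuous $k\ge0$ on $[0,\infty)$, let $\psi$ solve $\psi''=k\psi$ with $\psi(0)=0$ and $\psi'(0)=1$.

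\begin{thm}\label{thm:curv}
Let $M$ be a Cartan-Hadamard manifold.

\noindent(i) If \eqref{conv} holds for one nontrivial, nonnegative, compactly supported datum, then $E$ vanishes at infinity. Hence it holds for all nontrivial nonnegative data.

\noindent(ii) If $\Ric\le-k(r)$ and $\int^\infty\psi/\psi'\,dr<\infty$, then $E$ vanishes at infinity and \eqref{conv} holds for all such data.

\noindent(iii) If $\Ric\ge-(n-1)k(r)$ and $\int^\infty\psi/\psi'\,dr=\infty$, then $t^\alpha u\to+\infty$ locally uniformly for all such data.

If $k$ is eventually positive and nondecreasing, the integral converges if and only if $\int^\infty k^{-1/2}\,dr<\infty$.
\end{thm}

The model with metric $dr^2+\psi^2d\theta^2$ satisfies both curvature bounds, so the integral condition in (ii) is optimal. For instance, $\Ric\le-r^2(\log r)^{a}$ outside a ball suffices exactly when $a>2$. Conditions of this kind are classical in the linear theory \cite{Gr99,Mu}.

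\begin{thm}\label{thm:sign}
Suppose that $E$ vanishes at infinity. For every $u_0\in L^\infty(M)$, of any sign, the functions $u_j$ converge to a solution $u$ of \eqref{pme}.

\noindent(i) If $Gu_0\ge0$ and $u_0\not\equiv0$, then \eqref{conv} holds.

\noindent(ii) Let $M$ be a Cartan-Hadamard manifold that satisfies \eqref{gmv} and, for some $Q'>0$, $\Ric\ge-Q'r^{2\mu}$ outside a ball. Then there are a datum with $|u_0|\equiv1$ and a point $x_0$ such that
\[
\liminf_{t\to+\infty}t^\alpha u(x_0,t)<0<\limsup_{t\to+\infty}t^\alpha u(x_0,t).
\]
\end{thm}

In bounded domains, an energy condition for convergence to the positive profile is given in \cite{BrV}. Producing oscillations from data that alternate on distant annuli is a known device in $\mathbb R^n$, see \cite{VZ}.

\section{Proofs of the results}

We need two preliminary lemmas. We write $w_j=v_j^m$, so that $-\Delta w_j=\alpha w_j^q$.

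\begin{lem}\label{lem:v}
The sequence $v_j$ is nondecreasing. Either $v\equiv+\infty$ and \eqref{ell} has no positive solution, or $v$ is its minimal positive solution and $v^m=\alpha Gv$. Moreover, $|u_j|\le v_{j+1}t^{-\alpha}$ for every bounded datum.
\end{lem}

\begin{proof}
Let $\tilde w>0$ solve $-\Delta\tilde w=\alpha\tilde w^q$ near $\overline\Omega_j$, and suppose that $\lambda=\max w_j/\tilde w>1$. At a point where the maximum is attained,
\[
0\le-\Delta(w_j-\lambda\tilde w)=\alpha(\lambda^q-\lambda)\tilde w^q<0 ,
\]
which is absurd. So $w_j\le\tilde w$. This proves monotonicity, and shows that $v$ lies below every positive solution.

The function $1+w_j$ solves $-\Delta(1+w_j)=V_j(1+w_j)$ with $0\le V_j\le\alpha$. By Harnack's inequality, if $v$ is finite at one point then it is locally bounded. In that case it solves \eqref{ell} by elliptic estimates, and $w_j=\alpha G_jv_j$ passes to the monotone limit. The last claim follows by comparison with $\pm v_{j+1}(t+t_0)^{-\alpha}$ for small $t_0>0$.
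\end{proof}

By \eqref{dual}, the potential $\Phi_j$ solves the \emph{dual equation} $\mathcal D[\Phi]:=\Phi_t+(-\Delta\Phi)^m=0$.

\begin{lem}\label{lem:dual}
Let $D\subset M$ be open and let $\underline\Phi,\overline\Phi\in C(\overline D\times[0,\infty))$. Assume that their time derivatives and distributional Laplacians are continuous in $D\times\mathbb R^+$, and that $\mathcal D[\underline\Phi]\le0\le\mathcal D[\overline\Phi]$ there. Suppose that $\underline\Phi\le\overline\Phi$ for $t=0$ and on $\partial D$. If $D$ is not precompact, suppose also that $(\underline\Phi-\overline\Phi)_+\to0$ at infinity, uniformly on bounded time intervals. Then $\underline\Phi\le\overline\Phi$.
\end{lem}

\begin{proof}
Otherwise, for some $\eta,t_1>0$, the function $\underline\Phi-\overline\Phi-\eta t$ has a positive maximum over $\overline D\times[0,t_1]$, at a point with $x\in D$ and $t>0$. There $\underline\Phi_t-\overline\Phi_t\ge\eta$. Also $-\Delta\underline\Phi\ge-\Delta\overline\Phi$ there, since a strictly subharmonic function has no local maximum. Hence $\mathcal D[\underline\Phi]\ge\mathcal D[\overline\Phi]+\eta$, a contradiction.
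\end{proof}

\subsection{Local convergence and pointwise estimates}

Set $U=t^\alpha u$ and
\begin{equation}\label{Psi}
\Psi(x,t)=\alpha t^\alpha\int_t^\infty u(x,s)^m\,ds=\int_1^\infty\alpha\lambda^{-p}\,U(x,\lambda t)^m\,d\lambda .
\end{equation}
Since $\int_1^\infty\alpha\lambda^{-p}d\lambda=1$, this is an average of $U^m$ over later times. By \eqref{dual} and Lemma \ref{lem:v}, $\Phi_j(t)=\int_t^\infty u_j^m\,ds$. For $u_0\ge0$ the function $U$ is nondecreasing in $t$ and $\int_0^\infty u^m\,ds=Gu_0$. Therefore
\begin{equation}\label{UPsi}
U\le v,\qquad U^m\le\Psi\le\alpha t^\alpha Gu_0 .
\end{equation}
The next lemma gives a lower bound of the same form.

\begin{lem}\label{lem:low}
Let $u_0\ge0$ be nontrivial, $\varepsilon\ge0$, $T>0$ and $z=(v_j^{m-1}-\varepsilon)_+^p$. If $\alpha T^\alpha Gu_0\ge z$ in $\Omega_j$, then
\[
\Psi(\cdot,t)\ge\Big(\frac t{t+T}\Big)^\alpha z\quad\text{in }\Omega_j,\quad\text{for all }t>0 .
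\]
\end{lem}

\begin{proof}
For a positive smooth function $f$ we have
\[
-\Delta f^p=p\,(f^p)^q\Big(-\Delta f-\alpha\frac{|\nabla f|^2}f\Big).
\]
The bracket equals $\alpha/p$ for $f=v_j^{m-1}$, and it does not increase when $f$ is replaced by $f-\varepsilon$. Hence $-\Delta z\le\alpha z^q$ in $D=\{z>0\}$. For $T'>T$, the function $\underline\Phi=\alpha^{-1}(t+T')^{-\alpha}z$ then satisfies
\[
\underline\Phi_t=-(t+T')^{-p}z,\qquad(-\Delta\underline\Phi)^m\le(t+T')^{-p}z .
\]
So $\mathcal D[\underline\Phi]\le0$ in $D$, and $\underline\Phi=0$ on $\partial D$.

Since $Gu_0>0$, we have $Gu_0>\underline\Phi(\cdot,0)$ on $\overline\Omega_j$. The continuous functions $G_ku_0$ increase to $Gu_0$, so by compactness $G_ku_0>\underline\Phi(\cdot,0)$ on $\overline\Omega_j$ for some $k>j$. Lemma \ref{lem:dual} gives $\underline\Phi\le\Phi_k\le\int_t^\infty u^m\,ds$. Now let $T'\downarrow T$.
\end{proof}

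\begin{proof}[Proof of the convergence in Theorem \ref{thm:conv} (i)]
Let $U_\infty=\lim_{t\to\infty}U\le v$. Fix $j$. Since $Gu_0$ is bounded away from zero on $\Omega_j$, Lemma \ref{lem:low} applies with $\varepsilon=0$ and $T$ large. As $\Psi\le U_\infty^m$, letting $t\to\infty$ gives $U_\infty\ge v_j$. Hence $U_\infty=v$, and the convergence is locally uniform by Dini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $\bar u_j$ be the solution in $\Omega_j$ with datum $1$, and let $S_j=P^j_t1$.

\emph{Lower estimates.} Suppose that $z\in C^2(\Omega_j)\cap C(\overline\Omega_j)$ satisfies
\begin{equation}\label{zsub}
0<z\le L^p\ \text{ and }\ -\Delta z\le p\,z^q\quad\text{in }\Omega_j,\qquad z=0\quad\text{on }\partial\Omega_j .
\end{equation}
Then $z^q(mt+L)^{-\alpha}$ is a subsolution of the PME, and it is at most $1$ at $t=0$. Consequently
\begin{equation}\label{zlow}
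\bar u_j^{\,m-1}\ge\frac{z^{1/p}}{mt+L}.
\end{equation}
We make two choices of $z$.

First take $z=p\int_0^Ls^{p-1}S_j\,ds\le L^p$. For fixed $x$, the measure $d\nu=-\partial_sS_j\,ds$ is nonnegative, with mass at most $1$ on $(0,L)$. Integration by parts gives $\int_0^Ls^p\,d\nu=z-L^pS_j(x,L)\le z$. By H\"older's inequality,
\[
-\Delta z=p\int_0^Ls^{p-1}\,d\nu\le p\Big(\int_0^Ls^p\,d\nu\Big)^q\le p\,z^q .
\]
Letting $j\to\infty$ in \eqref{zlow}, we obtain the lower bound in \eqref{pAB}.

Next let $h$ be smooth, positive and superharmonic, and put $g=\int_0^LP^j_s(h^q)\,ds$. Since $h^q$ is superharmonic, $g\le Lh^q$. Moreover $-\Delta g=h^q-P_L^j(h^q)\le h^q$. Take
\[
z=(g/h^q)^p=g^ph^{1-p}\le L^p .
\]
The function $F(g,h)=g^ph^{1-p}$ is jointly convex, increasing in $g$ and decreasing in $h$. Therefore
\[
-\Delta z\le F_g\,(-\Delta g)+F_h\,(-\Delta h)\le p\,(g/h)^{\alpha}h^q=p\,z^q ,
\]
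where we used $q-\alpha=-q\alpha$. Letting $j\to\infty$ in \eqref{zlow} and taking the supremum over $h$, we obtain the lower bound in \eqref{pK}.

\emph{Upper estimates.} By the previous step $\bar u_j$ and $\bar u$ are positive, hence smooth. Since $\bar u_j\le1$, comparison shows that $\bar u_j$ is nonincreasing in time. Fix $t>0$ and set $h_j=\bar u_j(t)^m$ and $f_j=-\partial_t\bar u_j(t)$. The monotonicity of $t^\alpha\bar u_j$ and the time derivative of \eqref{dual} give
\[
0\le f_j\le\frac\alpha t\,h_j^q,\qquad h_j=G_jf_j .
\]
Thus $y(s)=P^j_sh_j(x)=\int_s^\infty P^j_\tau f_j(x)\,d\tau$ is positive and satisfies
\begin{equation}\label{yode}
0\le-y'(s)\le\frac\alpha t\,P_s^j(h_j^q)(x).
\end{equation}
Since $y$ is nonincreasing and $h_j\le h_j^q$, we have $y(L)\le L^{-1}\int_0^LP_s^j(h_j^q)(x)\,ds$. Integrate \eqref{yode} over $(0,L)$ and let $j\to\infty$. For $h=\bar u(t)^m$ this gives
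\[
h(x)\le\Big(\frac1L+\frac\alpha t\Big)\int_0^LP_s(h^q)(x)\,ds\le\Big(\frac1L+\frac\alpha t\Big)\cK(x,L)\,h(x)^q ,
\]
because $h$ is itself smooth, positive and superharmonic. This is the upper bound in \eqref{pK}.

On the other hand, H\"older's inequality gives $P_s^j(h_j^q)(x)\le y(s)^qS(x,s)^{1/p}$. So \eqref{yode} implies
\[
-\big(y^{1/p}\big)'(s)\le\frac1{mt}\,S(x,s)^{1/p}.
\]
We integrate over $(0,L)$, use $y(L)\le S(x,L)$ and let $j\to\infty$. This yields the upper bound in \eqref{pAB}.

\emph{The exponent.} Take $L=t$ in \eqref{pAB}. Since $\cA(o,t)\ge tS(o,t)^{1/p}$, we get $\bar u(o,t)^m\ge c\,S(o,t)$. Also $\bar u(o,t)\ge c\,t^{-\alpha}$ for $t\ge1$. Conversely, if $S(o,t)\le Ct^{-a}$ with $0\le a<p$, then \eqref{pAB} gives $\bar u(o,t)\le C't^{-a/m}$. As $p/m=\alpha$, \eqref{expo} follows.
\end{proof}

\subsection{The nonlinear elliptic equation}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
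The alternative in (i) is Lemma \ref{lem:v}. We have shown that $t\,\bar u^{m-1}\uparrow v^{m-1}$. Multiply \eqref{pK} and \eqref{pAB} by $mt$. For the lower bounds in \eqref{AB} and \eqref{KK}, let first $t\to\infty$ and then $L\to\infty$. For the upper bounds, which we may assume finite, take the limits in the opposite order; note that $\cB(x,\infty)<\infty$ forces $S(x,L)\to0$.

If $\gamma>p$, then $\cB(o,\infty)<\infty$. If $v$ is finite, then $t^pS(o,t)\le\cA(o,\infty)^p<\infty$, so $\gamma\ge p$.

As for (ii), the choice $h=1$ in \eqref{KK} gives $E\le mv^{m-1}$. Moreover $v_j^m=\alpha G_jv_j\le\alpha\|v_j\|_\infty E$, whence $\|v_j\|_\infty^{m-1}\le\alpha\|E\|_\infty$. Let $j\to\infty$.
\end{proof}

This also proves the last assertion of Theorem \ref{thm:conv} (i).

\subsection{Global asymptotics and curvature conditions}

\begin{proof}[Proof of Theorem \ref{thm:conv} (ii)--(iv)]
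Since $U(\cdot,t)$ is bounded for each $t$, the convergence in (ii) or (iv) forces $v$ to be bounded. So we may assume that $v$ and $E$ are bounded.

We start with (iii). The lower bound in \eqref{rate} follows from \eqref{UPsi}. For the upper bound let $\varepsilon=\delta(T)$. By the definition of $\delta$, Lemma \ref{lem:low} applies for every $j$, and so
\[
\Psi(\cdot,t)\ge(1+T/t)^{-\alpha}(v^{m-1}-\varepsilon)_+^p .
\]
Now $(1+T/t)^{-\alpha}\ge1-\alpha T/t$ and $(v^{m-1}-\varepsilon)_+^p\ge v^m-p\varepsilon v$. Hence
\[
v^m-\Psi(\cdot,t)\le p\,\varepsilon\,v+\alpha\,\frac Tt\,v^m .
\]
The function $v^m-U^m$ is nonnegative and nonincreasing in time. Keeping only $\lambda\in(1,2)$ in \eqref{Psi}, we find
\[
v^m-\Psi(\cdot,t)\ge(1-2^{-\alpha})\big(v^m-U(\cdot,2t)^m\big)\ge(1-2^{-\alpha})\,v\,\big(v^{m-1}-U(\cdot,2t)^{m-1}\big).
\]
We combine the two inequalities and replace $2t$ by $t$. The result is the pointwise estimate
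\begin{equation}\label{ptw}
0\le v^{m-1}-U(\cdot,t)^{m-1}\le C_m\Big(\delta(T)+v^{m-1}\,\frac Tt\Big),
\end{equation}
which proves \eqref{rate}.

By \eqref{rate}, the convergence \eqref{conv} is equivalent to $\delta(T)\to0$ as $T\to\infty$. Since $v$ is bounded, this holds if and only if $Gu_0$ is bounded away from zero on each set $\{v\ge\varepsilon\}$. By \eqref{vE}, each such set lies in a set $\{E\ge\varepsilon'\}$ with $\varepsilon'>0$, and conversely. This proves (ii).

If $Gu_0\ge c\,v^m$, then $\delta(T)=0$ for large $T$, and \eqref{ptw} shows that the relative error is $O(1/t)$. Conversely, if $U(\cdot,t)\ge v/2$ for some $t$, then \eqref{UPsi} gives $Gu_0\ge c\,v^m$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
(i) By \eqref{iff}, $E$ is bounded, so $M$ has a finite Green function. This function vanishes at infinity. For $n\ge3$ it is at most the Euclidean one, and for $n=2$ the surface is conformal to the disc. Hence $Gu_0$ vanishes at infinity for compactly supported $u_0$, and \eqref{iff} shows that the sets $\{E\ge\varepsilon\}$ are compact.

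(ii) Let $\mathsf m=\Delta r$ and $y=\psi'/\psi$, so that $y'+y^2=k$. Since $\nabla^2r\ge0$, we have $|\nabla^2r|^2\le\mathsf m^2$, and the Riccati equation gives $\partial_r\mathsf m+\mathsf m^2\ge k$. If $J$ is the volume density in polar coordinates, it follows that $J(\psi\mathsf m-\psi')$ is nondecreasing in $r$. It vanishes at $r=0$, so $\mathsf m\ge y$.

Let $f=\psi^{-1}\int_0^r\psi$, which solves $f'+yf=1$. Then $ff'=f-yf^2\le1/y-f$, and therefore $\int_0^\infty f\le\int_0^\infty1/y<\infty$. The function $s=\int_r^\infty f$ satisfies $-\Delta s=f'+\mathsf mf\ge1$. Thus $E\le s$, and $s\to0$ at infinity.

(iii) Now $\mathsf m\le(n-1)y$ by Laplacian comparison. Let $f=\psi^{1-n}\int_0^r\psi^{n-1}$. Since $\psi'$ is nondecreasing, $f\ge1/(ny)$. The function $s_R=\int_r^Rf$ satisfies $-\Delta s_R\le1$ in $B_R(o)$ and vanishes on its boundary. So $E\ge s_R\to\infty$ as $R\to\infty$, and $v\equiv+\infty$.

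Finally, if $k$ is eventually positive and nondecreasing, Riccati comparison on $[r-1,r]$ gives, for large $r$,
\[
\sqrt{k(r-1)}\,\tanh\sqrt{k(r-1)}\le y(r)\le\sqrt{k(r)}\,\coth\sqrt{k(r)} .
\]
The last claim follows.
\end{proof}

\subsection{Sign-changing solutions}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
A subsequence of $u_j$ converges locally uniformly for $t>0$ to a solution $u$, with $|u|\le\min\{\|u_0\|_\infty,\,vt^{-\alpha}\}$. Since $E$ is finite, dominated convergence in \eqref{dual} shows that $\Phi=Gu$ satisfies
\[
\Phi(t)=Gu_0-\int_0^tu^m\,ds=\int_t^\infty u^m\,ds,\qquad|\Phi|\le\min\{\|u_0\|_\infty E,\ \alpha^{-1}t^{-\alpha}v^m\}.
\]
Lemma \ref{lem:dual} applies with $D=M$, and adding a constant preserves the dual equation. Hence, for two data $u_0$ and $\tilde u_0$,
\begin{equation}\label{contr}
\sup_M\big(\Phi(t)-\tilde\Phi(t)\big)_+\le\sup_M\big(Gu_0-G\tilde u_0\big)_+ .
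\end{equation}
In particular $u$ does not depend on the subsequence. Note that $\Psi=\alpha t^\alpha\Phi=\alpha GU$.

(i) For $\lambda>1$, apply \eqref{contr} to the data $0$, $u_0$ and $\lambda^\alpha u_0$. We get $0\le\Phi(t)\le\lambda^\alpha\Phi(\lambda t)$. So $\Psi$ increases in $t$ to a limit $\Psi_\infty\le v^m$, which is nontrivial because $Gu_0\not\equiv0$.

With $\tau=\log t$ we have $\partial_\tau\Psi=\alpha(\Psi-U^m)$. The solutions $\lambda^\alpha u(x,\lambda t)$ are uniformly bounded for $t\ge1/2$, hence locally equicontinuous. Thus, for fixed $x$, the function $\partial_\tau\Psi$ is uniformly continuous and integrable on $[0,\infty)$, and it tends to zero. It follows that $U\to\Psi_\infty^q$, locally uniformly by equicontinuity. Passing to the limit in $\Psi=\alpha GU$, we see that $\Psi_\infty^q\le v$ is a positive solution of \eqref{ell}. So it equals $v$. The convergence is uniform because $|U|\le v$ and $v$ vanishes at infinity.

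(ii) By Laplacian comparison, $c\,r^\mu\le\Delta r\le C\,r^\mu$ for large $r$ \cite[Lemmas 3.1 and 3.2]{GMV}. Let $s=r^{1-\mu}$. Near infinity $-\Delta s$ lies between two positive constants, and $|\nabla s|^2/s\to0$. So there are $c_1,c_2>0$ such that, for each $a\ge1$,
\begin{equation}\label{sa}
c_1\,a\,s^{a-1}\le-\Delta s^a\le c_2\,a\,s^{a-1}\qquad\text{for }r\text{ large, depending on }a .
\end{equation}
In particular $E\ge c\,s$ near infinity, by the maximum principle.

Fix $\theta>0$ so small that $(c_2p\theta/\alpha)^m\le\theta/2$. We can then fix $N>p$ so large that
\begin{equation}\label{alg}
2y-\theta+\Big(\frac{c_2p\theta-c_1Ny}\alpha\Big)^m\le0\qquad\text{for all }y\ge0 .
\end{equation}
Indeed, for $y\le\theta/4$ this follows from the choice of $\theta$. For $y\ge\theta/4$ and $N$ large, the last term is at most $-(c_1Ny/2\alpha)^m\le-2y$. Now fix $R$ so large that, for $r\ge R$, \eqref{sa} holds with $a=p$ and $a=N$, and $E\ge\theta s^p/\alpha$. In $D=\{r>R\}$ consider
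\[
\underline\Phi=\frac{\theta s^p-\eta(t)s^N}{\alpha(t+1)^\alpha},\qquad\eta(t)=\eta_0+\Lambda(t+1)^{-\alpha},\qquad\eta_0,\Lambda>0 .
\]
With $y=\eta(t)s^{N-p}$ we have
\[
\underline\Phi_t\le(t+1)^{-p}s^p(2y-\theta),\qquad-\Delta\underline\Phi\le(t+1)^{-\alpha}s^{\alpha}\,\frac{c_2p\theta-c_1Ny}\alpha .
\]
Hence $\mathcal D[\underline\Phi]\le0$ by \eqref{alg}.

Let $|u_0|\le1$, with $u_0=1$ outside a compact set $F$. Since $|\Phi|\le C(t+1)^{-\alpha}$, we can fix $\eta_0$, \emph{independent of $u_0$ and $F$}, so that $\underline\Phi\le\Phi$ on $\partial D$. Since $s^N$ is superharmonic in $D$, we have $G1_F\le C_Fs^N$ there. Thus $Gu_0\ge E-2G1_F\ge\underline\Phi(\cdot,0)$ for $\Lambda$ large. Lemma \ref{lem:dual} now gives $\liminf_{t\to\infty}\Psi\ge\theta s^p-\eta_0s^N$ in $D$. As $N>p$, there are a point $x_0$ and a number $\kappa>0$ such that
\begin{equation}\label{flip}
\liminf_{t\to+\infty}\Psi(x_0,t)>2\kappa\qquad\text{for all such }u_0 .
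\end{equation}

We build the datum by induction, starting from $u_0^{(0)}\equiv1$. Suppose that $|u_0^{(i)}|\equiv1$ and that $u_0^{(i)}=(-1)^i$ outside a compact set. By \eqref{flip} and symmetry, there is $t_i>i$ with $(-1)^i\Psi^{(i)}(x_0,t_i)\ge2\kappa$. Since $E$ vanishes at infinity, Dini's theorem lets us choose $R_i>R_{i-1}+1$, with $R_{-1}=0$, such that
\[
2\alpha\,t_i^\alpha\,\big\|G1_{\{r\ge R_i\}}\big\|_\infty\le\kappa .
\]
Let $u_0^{(i+1)}$ equal $u_0^{(i)}$ for $r<R_i$, and $(-1)^{i+1}$ elsewhere. The limit $u_0$ agrees with $u_0^{(i)}$ for $r<R_i$. By \eqref{contr}, $(-1)^i\Psi(x_0,t_i)\ge\kappa$ for every $i$. The claim follows from \eqref{Psi}.
\end{proof}

\section{Weighted equations in the disc and counterexamples}\label{sec:ex}

Let $M_\sigma$ be the unit disc $\mathbb D\subset\mathbb C$ with the metric $\sigma|dz|^2$, and let $o=0$. On $M_\sigma$ the PME is the weighted Euclidean equation $\sigma u_t=\Delta u^m$. Put
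\[
\ell=2-\log(1-|z|^2),\qquad\rho=(1-|z|^2)^{-2}\ell^{-2},
\]
and consider the weights
\[
\sigma_\beta=\frac\rho{|1-z|^{\beta}}\quad(\beta>0),\qquad\sigma_*=\rho+\frac{|1-z|^{-2-1/p}}{\log(4/|1-z|)} .
\]

\begin{thm}\label{thm:ex}
The surfaces $M_{\sigma_\beta}$ and $M_{\sigma_*}$ are Cartan-Hadamard manifolds.

\noindent(i) Each $M_{\sigma_\beta}$ is stochastically incomplete, and $E$ is finite on it if $\beta<1$. Equation \eqref{ell} has a positive solution on it if and only if $\beta\le1-1/m$.

\noindent(ii) Both $M_{\sigma_{1/p}}$ and $M_{\sigma_*}$ satisfy $S(o,t)\asymp(t\log t)^{-p}$ as $t\to+\infty$. Equation \eqref{ell} has a positive solution on the first surface, and none on the second.
\end{thm}

So every $m_*\in(1,\infty)$ is the existence threshold of some Cartan-Hadamard surface. Part (ii) shows that finiteness of $\cA(o,\infty)$ is not sufficient for existence, and that finiteness of $\cB(o,\infty)$ is not necessary. Stochastically incomplete manifolds with $E\equiv+\infty$ were already known \cite{BPS}.

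\begin{proof}
The curvature is nonpositive when $\log\sigma$ is subharmonic. Now $\log\rho=2\ell-2\log\ell-4$ is a convex increasing function of the subharmonic function $\ell\ge2$. Further, $\log|1-z|$ is harmonic, and sums of log-subharmonic functions are log-subharmonic. So all the metrics have nonpositive curvature. They are complete because $\sigma\ge c\rho$ and $\int_0^1\sqrt\rho\,d|z|=\infty$.

\emph{Existence and nonexistence.} By conformal invariance,
\[
\cK(o,\infty)=\sup_h\frac1{2\pi h(0)^q}\int_{\mathbb D}\log\frac1{|z|}\;h^q\,\sigma\,dA ,
\]
where $dA$ is the Euclidean area and $h$ is smooth, positive and superharmonic in $\mathbb D$. The circular means of $h$ are at most $h(0)$. For $\beta p\le1$ and $z=|z|e^{i\phi}$, H\"older's inequality gives
\[
\int_0^{2\pi}\frac{h^q\,d\phi}{|1-z|^\beta}\le Ch(0)^q\Big(\int_0^{2\pi}\frac{d\phi}{|1-z|}\Big)^{1/p}\le Ch(0)^q\,\ell^{1/p}.
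\]
Since $2-1/p>1$, the integral $\int_0^1(1-|z|)^{-1}\ell^{1/p-2}\,d|z|$ converges. Hence $\cK(o,\infty)<\infty$ for $\sigma_\beta$. If $\beta<1$, this applies for large $m$, so $E$ is finite by \eqref{KK}.

For the converse take $h=(1-|z|^2)/|1-z|^2$. The discs with centres $1-2^{-k}$ and radii $2^{-k-2}$ are disjoint, and the $k$-th contributes at least $c\,2^{-k/p}4^{-k}\sigma(1-2^{-k})$ to the integral. This is comparable to $2^{k(\beta-1/p)}k^{-2}$ for $\sigma_\beta$, and it is at least $c/k$ for $\sigma_*$. So $\cK(o,\infty)=\infty$ for $\sigma_\beta$ with $\beta>1/p$, and for $\sigma_*$. Theorem \ref{thm:ell} gives all the claims about \eqref{ell}.

\emph{The lifetime.} Let $X$ be planar Brownian motion with generator $\Delta$, and $\tau$ its exit time from $\mathbb D$. Then $\zeta=\int_0^\tau\sigma(X_s)\,ds$. For $\sigma=\rho$ this has finite mean. Since $X$ almost surely exits at a point other than $1$, $\zeta$ is almost surely finite for every $\sigma_\beta$. This completes (i).

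Now let $\sigma$ be $\sigma_{1/p}$ or $\sigma_*$. For $k\ge0$ set
\[
D_k=\{z\in\mathbb D:|1-z|<2^{1-k}\},\qquad T_k=\frac{2^{k/p}}{k+1},\qquad Y_k=\int_0^\tau(\sigma1_{D_k\setminus D_{k+1}})(X_s)\,ds ,
\]
so that $\zeta=\sum_kY_k$. We claim that
\begin{equation}\label{three}
\sup_z\mathbb E_zY_k\le CT_k,\qquad\mathbb E_0Y_k\ge c\,2^{-k}T_k,\qquad\mathbb P_0(X\text{ hits }D_k\text{ before }\tau)\le9\cdot2^{-k}.
\end{equation}
For the first bound, $\sigma1_{D_k\setminus D_{k+1}}$ is at most $C(2^{k/p}\rho+4^kT_k)1_{\{1-|z|<2^{1-k}\}}$. This function is radial, so its Green potential in $\mathbb D$ is largest at the origin, where it is at most $CT_k$. For the second, integrate $\sigma\log(1/|z|)$ over a box $\{1-|z|<c2^{-k},\ \phi\in I_k\}\subset D_k\setminus D_{k+1}$ with $|I_k|\ge c2^{-k}$. For the third, the positive harmonic function $2^{-k}\operatorname{Re}(1+2^{-k}-z)^{-1}$ is at least $1/9$ on $D_k$ and at most $2^{-k}$ at the origin.

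Kac's moment formula gives $\mathbb E_zY_k^a\le a!\,(\sup_{z'}\mathbb E_{z'}Y_k)^a$ for integers $a\ge1$. By \eqref{three} and the strong Markov property, $\mathbb E_0Y_k^a\le C_a2^{-k}T_k^a$. Fix an integer $a>p$. Then
\[
\Big\|\sum_{k<l}Y_k\Big\|_{L^a(\mathbb P_0)}\le C\sum_{k<l}2^{-k/a}T_k\le C\,2^{-l/a}T_l .
\]
Since $\zeta=\sum_{k<l}Y_k$ unless $X$ hits $D_l$, Chebyshev's inequality gives $\mathbb P_0(\zeta>T_l)\le C2^{-l}$.

In the other direction, for small $c'>0$ we have $\mathbb E_0[Y_l;\,Y_l\le c'T_l]\le9c'2^{-l}T_l\le\frac12\mathbb E_0Y_l$. By the Cauchy-Schwarz inequality,
\[
\mathbb P_0(\zeta>c'T_l)\ge\frac{(\mathbb E_0Y_l)^2}{4\,\mathbb E_0Y_l^2}\ge c\,2^{-l}.
\]
Since $2^{-l}\asymp(T_l\log T_l)^{-p}$ for large $l$ and $T_{l+1}\asymp T_l$, part (ii) follows.
\end{proof}

\section{Comments and extensions}

\noindent$\bullet$ The proofs of Theorems \ref{thm:ell}, \ref{thm:conv} and \ref{thm:point} apply unchanged to the equation $\sigma u_t=\Delta u^m$, for any smooth positive weight $\sigma$ on $M$. One only replaces $\Delta$ by $\sigma^{-1}\Delta$ throughout.

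\noindent$\bullet$ It is asked in \cite[Section 5]{GMV} whether uniqueness for \eqref{ell} extends to larger classes, such as that of solutions with zero lower limit at infinity. This fails whenever $E$ vanishes at infinity and $M$ carries a nonconstant bounded harmonic function $h$. Normalize $\inf h=0$ and iterate $z\mapsto h+\alpha G(z^q)$ from $z=h$. The iterates increase and stay bounded, and their limit satisfies $-\Delta z=\alpha z^q$ and $0\le z-h\le CE$. So $z^q$ solves \eqref{ell}, has zero lower limit at infinity, and differs from $v$. On a model manifold such an $h$ exists when $\int^\infty\psi^{n-3}(r)\int_r^\infty\psi^{1-n}\,ds\,dr<\infty$ \cite{Ma}. This covers all Cartan-Hadamard models that satisfy \eqref{gmv}.

\noindent$\bullet$ Two questions remain open. The bounds in \eqref{rate} determine the order of the error when $\delta(\sqrt t)+t^{-1/2}\le C\delta(t)$, as for a negative power of $\log t$, but we do not know the exact rate for every datum. For sign-changing data, Theorem \ref{thm:sign} gives a sufficient condition and a counterexample, not a characterization.

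\end{document}
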